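\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\nc}{\newcommand}
\nc{\slt}{\mathfrak{sl}_2}
\nc{\slth}{\widehat{\slt}}
\nc{\g}{\mathfrak{g}}
\nc{\C}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\T}{\otimes}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\be}{\beta}
\nc{\ve}{\varepsilon}
\nc{\om}{\omega}
\nc{\ch}{\mathop{\rm ch}\nolimits}
\nc{\U}{\mathrm U}
\nc{\bk}{{\bf k}}
\nc{\bi}{{\bf i}}
\nc{\bo}{{\bf 1}}
\nc{\sD}{\mathsf D}
\nc{\sR}{\mathsf R}
\nc{\fS}{\mathfrak S}
\nc{\fb}{\mathfrak b}
\nc{\fe}{\mathfrak e}
\nc{\ub}[2]{\genfrac{(}{)}{0pt}{}{#1}{#2}_u}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Affine fusion product of several modules]
{Paths in a box and affine fusion product of several modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

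\begin{document}
\begin{abstract}
We study the fusion product of $n$ integrable irreducible representations of
the affine $\slt$ Lie algebra. We prove that it is independent of the
evaluation parameters for any three representations, and for any number of
representations whose levels differ by at most one. In these cases we give a
positive formula for the character, which is of fermionic type when the levels
are equal. The proof degenerates the fusion product to algebras of functions on
lattice paths in a box.
\end{abstract}
\maketitle

\section*{Introduction}
This paper extends the study of the affine fusion product from two factors to
several. We begin with the construction, which is due to Feigin and Loktev
\cite{FL}.

Let $V_1,\dots,V_n$ be modules over a Lie algebra $\g$ with cyclic vectors
$v_1,\dots,v_n$, and let $c_1,\dots,c_n$ be distinct complex numbers. The algebra
$\g[u]=\g\T\C[u]$ acts on $V_1\T\dots\T V_n$: the element $x\T u^j$ acts by
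$\sum_b c_b^jx^{(b)}$, where $x^{(b)}$ is $x$ acting in the $b$-th factor. The
vector $v=v_1\T\dots\T v_n$ is cyclic, and the degree in $u$ defines a filtration
$$F_l=\U(\g[u])_{\le l}\,v.$$
The graded module $\bigoplus_l F_l/F_{l-1}$ is the fusion product
$V_1*\dots*V_n$. We call it \emph{independent of the parameters} if the
annihilator of its cyclic vector is the same for all $c_1,\dots,c_n$. For $n=2$
this is automatic. For $n\ge3$ and simple $\g$, independence results are known for
special families, among them
\begin{itemize}
\item finite-dimensional irreducible $\slt$-modules (see \cite{FL,FF1});
\item Kirillov--Reshetikhin modules (see \cite{AK,DK});
\item certain Demazure modules of different levels (see \cite{D}).
\end{itemize}

Now take $\g=\slth$. Denote by $L_{i,k}$, $0\le i\le k$, the integrable
irreducible module of level $k$ and weight $i$. A bosonic formula for the
character of $L_{i_1,1}*L_{i_2,k}$ was found in \cite{FFJMT}. B.~Feigin and
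E.~Feigin \cite{FF} gave a fermionic formula for two modules of arbitrary levels
and conjectured independence of the parameters for any number of integrable
modules (\cite{FF}, Conjecture 3.1). The closest later work concerns fusion of
Demazure modules in a second variable. Kus and Littelmann \cite{KL} consider
modules of one level; in the affine limit all their factors but one become vacuum
modules. Khoroshkin and Makedonskyi \cite{KM1} use Haiman's $n!$ theorem to treat
level one Demazure modules with highest weights proportional to the first
fundamental weight, and in \cite{KM2} they describe the case of two such factors
in detail. We do not rely on these results.

We prove the conjecture for $L_{i_1,k_1}*\dots*L_{i_n,k_n}$ with arbitrary weights
$i_b$, provided that
\begin{equation}\label{star}
n\le 3\qquad\text{or}\qquad |k_b-k_{b'}|\le 1\ \text{ for all } b,b'.
\end{equation}
So the case of three irreducible modules is settled completely, and so is the case
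of any number of irreducible modules of one level. Under (\ref{star}) we also
compute the character (Theorems \ref{thW} and \ref{thL}). For modules of one level
$k$ it is a sum over sequences of partitions with at most $k$ parts, each term
being a product of Gaussian binomial coefficients and a monomial; see
(\ref{final}). The formula is of interest even for $n=2$, because for some nonzero
weights the formula in the arXiv version of \cite{FF} needs a correction
(Remark \ref{remFF}).

Our approach is the following. As in \cite{FF}, we pass to principal subspaces.
We treat $c_1,\dots,c_n$ as variables and prove that the resulting global module is
free; the link between freeness and independence is known from \cite{DF,D}. The
determinant of any system of vectors in the global module is divisible by a product
of powers of the differences $c_b-c_{b'}$, with exponents determined by pairs of
factors. So it is enough to find one system whose determinant is nonzero and has
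exactly this degree. We find it by degenerating the principal subspaces to monomial
algebras, which turns the question into interpolation on a finite set of lattice
paths. The interpolation problem is solved by the lex game of \cite{CM,FRR}. The
greedy rule used for close levels is modelled on \cite{GP}. Related freeness
questions for toric varieties are studied in \cite{DFMM}.

We do not prove the whole conjecture. The case of $n\ge4$ modules with two levels
differing by at least $2$ is left open, and we say nothing about other affine
algebras. For reducible integrable modules the conjecture is false
(Remark \ref{remred}).

The paper consists of three sections.

Section 1 contains the determinant criterion for freeness.

Section 2 deals with algebras of functions on paths.

Section 3 applies these results to principal subspaces and to integrable modules.

\section{Global modules}
Set $R=\C[c_1,\dots,c_n]$. We call the indices $b=1,\dots,n$ \emph{colors}. Let $U$
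be a finite-dimensional space of polynomials in $n$ groups of variables
$t^b=(t^b_0,t^b_1,\dots)$. Introduce series $t_a(u)=\sum_{j\ge0}t_{a,j}u^j$, and for
$g\in U$ expand
\begin{equation}\label{expand}
g(t(c_1),\dots,t(c_n))
\end{equation}
in the variables $t_{a,j}$. The coefficient of a monomial $\prod t_{a,j}$ is a linear
map $U\to R$, that is, an element of $U^*\T R$. It is homogeneous of degree $\sum j$.
The \emph{global module} $M(U)\subset U^*\T R$ is the graded $R$-module generated by
these coefficients. Its rank is $\dim U$, since for distinct $c_b$ the values
$t(c_b)$ are independent. We need two examples.

First, let $V_1,\dots,V_n$ be graded cyclic modules over an abelian Lie algebra with
a basis $\xi_a$, such that each weight contains only finitely many monomials in the
$\xi_a$. We identify a homogeneous functional $g$ on $V_1\T\dots\T V_n$ with the
polynomial
$$g\Bigl(\exp\bigl(\textstyle\sum_{a,b}t^b_a\xi_a^{(b)}\bigr)v\Bigr).$$
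Let $U$ be the dual of a weight space. Up to nonzero constants, the coefficients of
(\ref{expand}) are the vectors $\prod(\xi_a\T u^j)\,v$ of this weight.

Second, let $Z$ be a finite set of arrays $s=(s^b_a)$ of nonnegative integers with
fixed sums $\sum_b s^b_a$. Let $U$ be the span of the monomials
$\prod(t_a^b)^{s_a^b}$, $s\in Z$. Then $U^*\T R$ is the algebra of $R$-valued
functions on $Z$. The coefficients of (\ref{expand}) are products over $a$ of monomial
symmetric functions of the multisets in which $c_b$ is repeated $s^b_a$ times. Hence
$M(U)$ is the $R$-algebra generated by the power sums $\sum_b s^b_ac_b^j$.

Return to a general $U$ and fix $b\ne b'$. The \emph{order} of a polynomial is its
order of vanishing along $t^b=t^{b'}$. Let $U_l\subset U$ consist of the polynomials of
order at least $l$, and put
$$o_{bb'}(U)=\sum_{l\ge1}\dim U_l,\qquad \delta(U)=\sum_{b<b'}o_{bb'}(U).$$

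\begin{lem}\label{det}
Let $r=\dim U$, and let $X_1,\dots,X_r\in M(U)$ be homogeneous and linearly independent
over $R$. Then $\sum\deg X_j\ge\delta(U)$. If equality holds, then the $X_j$ form a
basis of $M(U)$, and they remain independent at every point with distinct $c_b$.
\end{lem}
\begin{proof}
For $g\in U_l$ the expression (\ref{expand}) is divisible by $(c_b-c_{b'})^l$. Using a
basis of $U$ adapted to the subspaces $U_l$, we see that the determinant of any $r$
elements of $M(U)$ is divisible by $(c_b-c_{b'})^{o_{bb'}(U)}$. So it is divisible by
$D=\prod_{b<b'}(c_b-c_{b'})^{o_{bb'}(U)}$, which has degree $\delta(U)$. This gives the
inequality. In the case of equality $\det(X_1,\dots,X_r)$ is a nonzero constant multiple
of $D$. By Cramer's rule every element of $M(U)$ is then an $R$-linear combination of the
$X_j$.
\end{proof}

\begin{cor}\label{crit}
In the first example, suppose that $X_1,\dots,X_r$ are monomials in the $\xi_a\T u^j$
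such that the vectors $X_jv$ give equality in Lemma \ref{det}. Then these monomials give
a basis of the corresponding weight space of the fusion product, and the relations of
this weight are independent of the parameters.
\end{cor}
\begin{proof}
For a monomial $X$ of this weight and of $u$-degree $l$ we have
$Xv=\sum\phi_jX_jv$, where $\phi_j\in R$ is homogeneous of degree $l-\deg X_j$. So for
distinct $c_b$ the vectors $X_jv$ with $\deg X_j\le l$ form a basis of $F_l$ in this
weight. In $F_l/F_{l-1}$ only the terms with $\deg X_j=l$ survive, and their
coefficients are constants.
\end{proof}

\section{Algebras of functions on paths}
Fix $\bk=(k_1,\dots,k_n)$ and the box $\Pi=\{p\in\Z^n:0\le p\le\bk\}$. We write
$|p|=\sum p_b$, denote the unit vectors by $\ve_b$, and put $\bo=\sum\ve_b$. A
\emph{program} is a word
$$\pi=\sD^{s_0}\sR\,\sD^{s_1}\sR\cdots\sR\,\sD^{s_A},\qquad s_a\ge0,$$
read from left to right. The letters $\sD$ are its \emph{steps}, and $\sD^{s_a}$ is its
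$a$-th \emph{block}. The letter $\sR$ moves a point $p$ to $\bk-p$, and a step of color
$b$ moves $p$ to $p-\ve_b$. A \emph{path} from $p\in\Pi$ is a coloring of the steps for
which the point stays in $\Pi$.

For a path let $s_a^b$ be the number of steps of color $b$ in the $a$-th block, and let
$Z(p,\pi)$ be the set of arrays so obtained. The second example of Section 1 gives a
space $U(p,\pi)$ and an algebra $M(p,\pi)$. In this section we write $\eta^b_a$ for the
variables $t^b_a$.

Let $\hat\pi$ be obtained from $\pi$ by inserting $\sR\sR$ between any two adjacent
steps. Then $Z(p,\hat\pi)$ is the set of all paths of $\pi$. The algebra $M(p,\hat\pi)$
is generated over $R$ by functions $y_1,\dots,y_L$, where $L$ is the number of steps and
$y_v=c_b$ if the $v$-th step has color $b$. The group $\fS=\prod_aS_{s_a}$ acts on
paths, and
$$M(p,\pi)=M(p,\hat\pi)^{\fS}.$$

For $B\subset\Pi$ and $j\ge0$ define
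$$B^{(j)}=\{p\in\Pi:\ p-\ve_b\in B\text{ for more than $j$ colors }b\}.$$
A \emph{labeling} $\la=(\la_1,\dots,\la_L)$ assigns a nonnegative integer to each step;
we set $|\la|=\sum\la_v$. Define sets $B(\pi,\la)$ recursively. For the empty word take
$\Pi$, and put
$$B(\sR\pi,\la)=\bk-B(\pi,\la),\qquad B(\sD\pi,(j,\la))=B(\pi,\la)^{(j)}.$$
A labeling is \emph{good} (for $p$) if $p\in B(\pi,\la)$. It is \emph{increasing} if it
weakly increases within every block.

\begin{theorem}\label{thP}
Assume (\ref{star}). Then $M(p,\pi)$ is a free $R$-module. A basis is given by the
$\fS$-orbit sums of the monomials $y^\la$, where $\la$ is good and increasing. The sum of
their degrees is $\delta(U(p,\pi))$.
\end{theorem}

We prove the theorem after five lemmas. The first is a case of the lex game
\cite{CM,FRR}. We order monomials lexicographically, with $y_L$ the most significant
variable and $y_1$ the least.

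\begin{lem}\label{lex}
Give the $c_b$ distinct numerical values. Then the monomials $y^\la$ with $\la$ good form
a basis of the functions on paths. Every other monomial is a linear combination of
smaller good monomials.
\end{lem}
\begin{proof}
We use induction on the program; an initial $\sR$ changes nothing. Consider $\sD\pi$ and
a monomial $y_1^j\mu$, where $\mu=y_2^{\la_2}\cdots y_L^{\la_L}$. Let $S$ be the set of
$b$ with $p-\ve_b\in B(\pi,(\la_2,\dots,\la_L))$. The monomial is good exactly when
$j<|S|$. Summing over $\mu$, we find by induction that the number of good monomials is
the number of paths.

On the paths with first color $b\notin S$, the monomial $\mu$ agrees with a combination
$g_b$ of smaller monomials in $y_2,\dots,y_L$. Interpolating in $y_1$, choose a combination
$g$ of the $g_b$, with coefficients in $\C[y_1]$, that equals $g_b$ at $y_1=c_b$. For
$j\ge|S|$ the polynomial
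$$y_1^{j-|S|}\prod_{b\in S}(y_1-c_b)\cdot(\mu-g)$$
vanishes on all paths, and its leading monomial is $y_1^j\mu$. So the good monomials span,
and both claims follow.
\end{proof}

Fix two colors $b\ne b'$. A \emph{line} is a set $p+\Z(\ve_b-\ve_{b'})$. To
$B\subset\Pi$ we attach $n$ sets:
\begin{equation}\label{hyb}
\begin{gathered}
B_\cup=\Pi\cap\bigl((B+\ve_b)\cup(B+\ve_{b'})\bigr),\qquad
B_\cap=\Pi\cap(B+\ve_b)\cap(B+\ve_{b'}),\\
B_\be=\Pi\cap(B+\ve_\be),\qquad\be\ne b,b'.
\end{gathered}
\end{equation}
Their indicator functions have the same sum as those of
$B^{(0)}\supset\dots\supset B^{(n-1)}$.

\begin{lem}\label{chain}
Assume (\ref{star}), and let $B=B(\pi,\la)$. On every line the sets (\ref{hyb}) are
totally ordered by inclusion. Consequently, on every line they coincide with
$B^{(0)},\dots,B^{(n-1)}$ taken in some order.
\end{lem}
\begin{proof}
The second claim follows from the first, because a chain of $n$ sets is determined by the
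sum of its indicator functions.

{\bf Case 1.} The levels differ by at most one. Put
$$\tau(p)=p_b-p_{b'}-(k_b-k_{b'})/2.$$
Call a subset of a line \emph{central} if it is empty or is an interval whose midpoint
satisfies $|\tau|\le|k_b-k_{b'}|/2$. Neighboring points of a line differ by $2$ in $\tau$.
So the midpoints of two intervals that are not nested differ by at least $2$, and hence the
central subsets of a line form a chain.

We show by induction that $B$ meets every line in a central set. The conditions $p\ge0$ and
$p\le\bk$ each cut out a central set, so this is true for $\Pi$. The map $p\mapsto\bk-p$
changes the sign of $\tau$. Adding $\ve_\be$ preserves $\tau$. If $I$ is central, then the
union and the intersection of $I+\ve_b$ and $I+\ve_{b'}$ are empty or are intervals whose
midpoint has the same $\tau$ as that of $I$. Thus the sets (\ref{hyb}) are central on every
line. They form a chain, and so the sets $B^{(j)}$ are central on every line too.

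{\bf Case 2.} $n\le3$. Adding colors with $k_b=0$ changes neither the paths nor the good
labelings, so let $n=3$. Call a set
$$[l,r]_\sigma=\{p:\ l\le p\le r,\ |p|=\sigma\}$$
a \emph{hexagon}. Let $H=[l,r]_\sigma\subset\Pi$ be nonempty, with all six bounds attained.
Then
\begin{equation}\label{tight}
r_1\le\sigma-l_2-l_3,\qquad l_1\ge\sigma-r_2-r_3,
\end{equation}
and likewise for the other colors. Let $|p|=\sigma+1$. We have $p-\ve_b\in H$ if and only if
$l+\ve_b\le p\le r+\ve_b$. If $l\le p\le r$, the first inequality of (\ref{tight}) shows that
$p_b>l_b$ for at least two colors. If $l\le p\le r+\bo$, the second shows that $p_b=r_b+1$
for at most one color. Therefore
\begin{equation}\label{hex}
H^{(0)}=\Pi\cap[l,r+\bo]_{\sigma+1},\quad H^{(1)}=[l,r]_{\sigma+1},\quad
H^{(2)}=[l+\bo,r]_{\sigma+1}.
\end{equation}
By induction, $B$ meets every plane $|p|=\sigma$ in a hexagon $H$.

Take $\{b,b'\}=\{1,2\}$ and a line in the plane $|p|=\sigma+1$. If the value of $p_3$ on it
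is not in $[l_3,r_3]$, then $H_\cup$ and $H_\cap$ do not meet the line. Otherwise they are cut
out on the line, inside $\Pi$, by
$$l_b\le p_b\le r_b+1\qquad\text{and}\qquad l_b+1\le p_b\le r_b\qquad(b=1,2)$$
respectively. The set $H_3$ either misses the line or is cut out by $l_b\le p_b\le r_b$,
$b=1,2$. In all cases we get a chain.
\end{proof}

\begin{lem}\label{count}
Assume (\ref{star}). The number of good increasing labelings is $|Z(p,\pi)|$.
\end{lem}
\begin{proof}
Let $B=B(\pi',\la')$, $p\in\Pi$, $s\ge0$, and
$$H=\{p'\in B:\ p'\le p,\ |p'|=|p|-s\}.$$
We show that exactly $|H|$ sequences $j_1\le\dots\le j_s$ satisfy
\begin{equation}\label{block}
p\in B(\sD^s\pi',(j_1,\dots,j_s,\la')).
\end{equation}
Summation over $\la'$ and induction on the number of blocks then give the lemma.

{\bf Case 1.} The levels differ by at most one. At a point $p$, rank the colors by decreasing
$p_b-k_b/2$; in a tie the smaller color comes first. Suppose $b$ precedes $b'$. Then
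$\tau(p)\ge0$, and so $\tau(p)\ge|k_b-k_{b'}|/2$. By centrality, $p-\ve_{b'}\in B$ implies
$p-\ve_b\in B$. Thus $p\in B^{(j)}$ if and only if lowering the $(j+1)$-st color gives a point
of $B$. Apply this rule for $j_1,\dots,j_s$ in turn. We obtain a point $p'\le p$ in $\Z^n$, and
(\ref{block}) holds if and only if $p'\in B$.

For an increasing sequence the process has a simple description. At each moment the first color
that is not yet frozen is either lowered or frozen, and the label of a step is the number of
frozen colors. Indeed, frozen colors stay ahead of the others. Given $p'$, the decisions are
forced: a color is frozen when it is examined at its final value. So increasing sequences
correspond bijectively to the points $p'\le p$ with $|p'|=|p|-s$.

{\bf Case 2.} $n=3$. Here $H$ is a hexagon, and (\ref{block}) depends on $B$ only through $H$.
Consider a sequence of zeros followed by $\be$ ones and $\gamma$ twos. Apply to $H$ the
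operation $(2)$ $\gamma$ times and then the operation $(1)$ $\be$ times. By (\ref{hex}) all
points of the resulting set are $\le p$. If this set is nonempty, then $\be+\gamma\le s$, and
the remaining $s-\be-\gamma$ operations $(0)$ produce $p$. So we must count the pairs
$(\be,\gamma)$ giving a nonempty set.

Let $H=[l,r]_\sigma$ be nonempty with attained bounds. The formula for $H^{(1)}$ uses only the
first inequality of (\ref{tight}), which persists as $\sigma$ grows. So $\be$ operations $(1)$
give $[l,r]_{\sigma+\be}$, and this is nonempty for $|r|-\sigma+1$ values of $\be\ge0$. Now
compare $H$ and $H^{(2)}$ row by row, for $l_3\le p_3\le r_3$. In each row with $p_3>l_3$ the
set $H^{(2)}$ has one point fewer than $H$. In the row $p_3=l_3$ it has no points, while $H$ has
$r_1+r_2+l_3-\sigma+1$. Hence
$$|H|-|H^{(2)}|=|r|-\sigma+1.$$
Applying this to $H,H^{(2)},\dots$ and summing, we get $|H|$ pairs.
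\end{proof}

Next we describe the case of two colors in terms of level one.

\begin{lem}\label{two}
Let $n=2$ and $k_1\ge k_2$. The space $U(p,\pi)$ has a basis $g_\la$, indexed by good increasing
labelings, with the following properties.
\begin{enumerate}
\item The $g_\la$ with $|\la|\ge l$ span the subspace of elements of order at least $l$. In
particular $o_{12}(U(p,\pi))=\sum_\la|\la|$.
\item Each $g_\la$ is a product of $k_2$ elements of spaces $U(p',\pi')$ with $\bk=(1,1)$ and
$k_1-k_2$ elements of such spaces with $\bk=(1,0)$. The points $p'$ add up to $p$, and each
$\pi'$ is obtained from $\pi$ by deleting steps.
\end{enumerate}
\end{lem}
\begin{proof}
Take $k_2$ \emph{double slots} and $k_1-k_2$ \emph{single slots}. A double slot is empty, mixed
or full; this means that it holds $(0,0)$, one of $(1,0)$ and $(0,1)$, or $(1,1)$. A single slot
is off or on; it holds $(0,0)$ or $(1,0)$. Suppose that $\phi$ slots are full, $\psi$ are mixed
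and $\chi$ are on. As the contents of the mixed slots vary, the total content runs over
$$\{p:\ |p|=2\phi+\psi+\chi,\ \ \phi\le p_2\le\phi+\psi\}.$$
We call this set the \emph{range} of the configuration.

Let $\la$ be good and increasing. The value of $|p|$ at each moment of the program is determined.
Going backwards through the program, we construct configurations whose ranges are the sets
$B(\pi',\la')$ of the final segments, restricted to this value of $|p|$. These sets are nonempty
because $\la$ is good. At the end we need $\Pi\cap\{|p|=\sigma\}$, which is the range for
$\phi=\max(0,\sigma-k_1)$ and $\phi+\psi=\min(k_2,\sigma)$. Then we proceed as follows.
\begin{itemize}
\item A letter $\sR$ exchanges empty with full, and off with on.
\item For a step labeled $1$, turn a mixed slot into a full one. The new range is
$\phi+1\le p_2\le\phi+\psi$.
\item For a step labeled $0$ we need the part of $\phi\le p_2\le\phi+\psi+1$ lying in $\Pi$. If
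there is an empty slot, make it mixed. Otherwise, if a slot is off, turn it on. Otherwise turn a
mixed slot into a full one. The three cases correspond to the loss of no endpoint, of the upper
endpoint, and of both endpoints.
\end{itemize}
Assign each step to the slot that it changed. Since $p$ is in the range of the initial
configuration, we can choose the initial contents $p'$ of the slots with sum $p$. Every slot now
has its own program $\pi'$ and starting point $p'$.

Run a slot forwards. The color of a step is forced unless the slot is full. At a step labeled $0$
from a full slot, choose any color. At a step labeled $1$, lying in block $a$, take the difference
of the two choices. After this step the slot is mixed. Its next step, if there is one, has
opposite colors for the two choices and leaves the slot empty. That step has label $0$, so it lies
in a block $a'>a$, because $\la$ is increasing. We obtain an element of $U(p',\pi')$. It is a
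monomial times one binomial
$$\eta^1_a-\eta^2_a\qquad\text{or}\qquad\eta^1_a\eta^{b}_{a'}-\eta^2_a\eta^{3-b}_{a'}$$
for each label $1$. Let $g_\la$ be the product over all slots. It lies in $U(p,\pi)$ and
satisfies (2).

Elements of $U(p,\pi)$ are homogeneous in each pair $\eta^1_a,\eta^2_a$. So orders can be computed
at $\zeta=0$ after setting $\eta^1_a=1+\zeta_a$, $\eta^2_a=1$. The binomials have linear terms
$\zeta_a$ or $\zeta_a\pm\zeta_{a'}$. Hence the lowest homogeneous component of $g_\la$ has degree
$|\la|$. Its lexicographically smallest monomial, for $\zeta_0<\zeta_1<\cdots$, is
$\prod\zeta_a^{d_a}$, where $d_a$ is the number of labels $1$ in block $a$. The numbers $d_a$
determine $\la$, so these components are linearly independent. By Lemma \ref{count} the $g_\la$
form a basis, and (1) follows.
\end{proof}

\begin{lem}\label{degree}
Assume (\ref{star}). Let $\Delta(p,\pi)$ be the sum of $|\la|$ over all good labelings, increasing
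or not. Then $\Delta(p,\pi)=\delta(U(p,\hat\pi))$.
\end{lem}
\begin{proof}
Fix $b\ne b'$. A \emph{hybrid labeling} $\mu$ assigns to each step one of the $n$ symbols $\cup$,
$\cap$, $\be$ ($\be\ne b,b'$). Define $B(\pi,\mu)$ as before, using the operations (\ref{hyb}) in
place of $B^{(j)}$. Let $\Delta_{bb'}(p,\pi)$ be the total number of symbols $\cap$ in all $\mu$
with $p\in B(\pi,\mu)$.

Such a $\mu$ consists of a valid placement of the other colors together with a good two-color
labeling of the remaining steps. The space $U(p,\hat\pi)$ is the direct sum, over these placements,
of a monomial in the other colors times a two-color space. Every labeling of $\hat\pi$ is
increasing, so Lemma \ref{two} gives
\begin{equation}\label{Dbb}
\Delta_{bb'}(p,\pi)=o_{bb'}(U(p,\hat\pi)).
\end{equation}

We claim that for every line $\Lambda$ the multisets
$$\{B(\pi,\la)\cap\Lambda\}_{\la\in\{0,\dots,n-1\}^L}\qquad\text{and}\qquad
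\{B(\pi,\mu)\cap\Lambda\}_\mu$$
coincide. This is proved by induction on $\pi$, the letter $\sR$ being clear. For a step,
Lemma \ref{chain} lets us replace the sets $B(\pi,\la)^{(j)}\cap\Lambda$ by the sets (\ref{hyb}) for
$B=B(\pi,\la)$, intersected with $\Lambda$. Each of these depends only on the intersection of $B$
with one line, namely $\Lambda-\ve_b$ or $\Lambda-\ve_\be$. To that line the induction hypothesis
applies.

In the notation of the proof of Lemma \ref{lex}, the first labels contribute
$0+1+\dots+(|S|-1)=\binom{|S|}{2}$ for each labeling of the remaining steps. Therefore
$$\Delta(p,\sD\pi)=\sum_{\be=1}^n\Delta(p-\ve_\be,\pi)+
\sum_{b<b'}\#\{\la:\ p-\ve_b,\,p-\ve_{b'}\in B(\pi,\la)\},$$
where points outside $\Pi$ contribute zero. In the same way
$$\Delta_{bb'}(p,\sD\pi)=\sum_{\be=1}^n\Delta_{bb'}(p-\ve_\be,\pi)+
\#\{\mu:\ p-\ve_b,\,p-\ve_{b'}\in B(\pi,\mu)\}.$$
The points $p-\ve_b$ and $p-\ve_{b'}$ lie on one line, so the two counts agree by the claim. By
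induction $\Delta=\sum_{b<b'}\Delta_{bb'}$, and (\ref{Dbb}) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thP}]
Put $\hat U=U(p,\hat\pi)$ and $\hat M=M(p,\hat\pi)$. By Lemmas \ref{lex}, \ref{degree} and
\ref{det}, the good monomials form a basis of $\hat M$, and their degrees add up to $\delta(\hat U)$.

Let $\la$ be good and increasing. Then $y^\la$ is the largest monomial in its orbit sum. By
Lemma \ref{lex} this sum equals $y^\la$ plus a combination of smaller good monomials. This holds for
all distinct $c_b$, and hence over $R$. So the orbit sums span a direct summand of $\hat M$
contained in $\hat M^\fS=M(p,\pi)$. By Lemma \ref{count} it has the same rank as $M(p,\pi)$, so it
equals $M(p,\pi)$.

It remains to find the sum of the degrees. Write $\hat U=\hat U^\fS\oplus U'$, where $U'$ is the sum
of the nontrivial isotypic components. The module $\hat M$ and the filtrations by order are
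$\fS$-invariant. Hence
$$\hat M=M(\hat U^\fS)\oplus M(U'),\qquad\delta(\hat U)=\delta(\hat U^\fS)+\delta(U').$$
Both summands of $\hat M$ are graded free modules. Lemma \ref{det} gives an inequality for a basis of
each of them, and the sum of the two inequalities is an equality. So the degrees of a basis of
$M(\hat U^\fS)\simeq M(p,\pi)$ add up to $\delta(\hat U^\fS)$. Finally, polarization identifies
$U(p,\pi)$ with $\hat U^\fS$. It commutes with linear changes of the color index, so it preserves
orders.
\end{proof}

Suppose now that all $k_b$ equal $k$. The \emph{type} of $p\in\Pi$ is the partition
$\nu=(\nu_1,\dots,\nu_k)$ with $\nu_h=\#\{b:p_b\ge h\}$. Then $|\nu|=|p|$, and $\bk-p$ has the type
$\bar\nu$ given by $\bar\nu_h=n-\nu_{k+1-h}$. With $\nu_{k+1}=0$, set
\begin{equation}\label{C}
C_{\kappa,\nu}(u)=\prod_{h=1}^k u^{\nu_{h+1}(\kappa_h-\nu_h)}
\ub{\kappa_h-\nu_{h+1}}{\nu_h-\nu_{h+1}}.
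\end{equation}
Here the Gaussian binomial $\ub{N}{M}$ is zero unless $0\le M\le N$. Such products describe
finite-dimensional fusion products for $\slt$; see \cite{FF1}.

\begin{cor}\label{ferm}
Let all $k_b=k$, and let $p$ have type $\iota$. Then
$$\sum_{\la\ \text{\rm good, increasing}}u^{|\la|}=
\sum_{\nu^0,\dots,\nu^A}\ \prod_{a=0}^AC_{\bar\nu^{a-1},\nu^a}(u).$$
Here $\bar\nu^{-1}=\iota$, and the sum is over types with $|\nu^a|=|\bar\nu^{a-1}|-s_a$.
\end{cor}
\begin{proof}
Case 1 of Lemma \ref{count} identifies good increasing labelings with $Z(p,\pi)$. Consider one block,
leading from a point $p$ of type $\kappa$ to a point $p'$ of type $\nu$. When color $b$ is lowered
from height $h$, the frozen colors are those $b'$ with $p'_{b'}>h$ and those $b'<b$ with $p'_{b'}=h$.
So the labels of the block add up to
$$\sum_{h=1}^k\Bigl(\nu_{h+1}(\kappa_h-\nu_h)+
\#\{b'<b:\ p'_{b'}=h,\ p'_b<h\le p_b\}\Bigr).$$
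To sum over $p'$ of type $\nu$, choose the sets $\{b:p'_b=h\}$ for $h=k,k-1,\dots,1$. At stage $h$ we
choose $\nu_h-\nu_{h+1}$ colors among $\kappa_h-\nu_{h+1}$, and the last term counts the inversions
of this choice. The result is $C_{\kappa,\nu}(u)$, which depends on $p$ only through its type.
\end{proof}

\section{Fusion products}
\subsection{Principal subspaces}
We follow the conventions of \cite{FF}. Let
$\slth=\slt\T\C[t,t^{-1}]\oplus\C K\oplus\C d$, let $e,h,f$ be the standard basis of $\slt$, and put
$x_j=x\T t^j$. The module $L_{i,k}$ is generated by a vector $v_{i,k}$ with
$$f_0v_{i,k}=e_1v_{i,k}=dv_{i,k}=0,\quad h_0v_{i,k}=-iv_{i,k},\quad Kv_{i,k}=kv_{i,k}.$$
Its principal subspace is $W_{i,k}=\C[e_0,e_{-1},\dots]v_{i,k}$, graded by $\deg_ze_j=1$ and
$\deg_qe_j=-j$. Call a finitely supported sequence $x=(x_0,x_1,\dots)$ of nonnegative integers
\emph{admissible} if $x_0\le i$ and $x_a+x_{a+1}\le k$ for all $a$. We use the following known result
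(see \cite{FS,CLM}). The defining relations of $W_{i,k}$ are
\begin{equation}\label{relW}
e_0^{i+1}=0,\qquad e(z)^{k+1}=0,\qquad\text{where }e(z)=\sum_{a\ge0}e_{-a}z^a,
\end{equation}
and the monomials $e^x=\prod e_{-a}^{x_a}$ with admissible $x$ form a basis.

Put $\om(x)=\sum a^2x_a$. In each coefficient of $e(z)^{k+1}$ there is a unique monomial of minimal
$\om$, and it has the form $e_{-a}^je_{-a-1}^{k+1-j}$. So a non-admissible monomial is a combination of
admissible monomials with larger $\om$. The graded space of $W_{i,k}$ for the decreasing filtration by
$\om$ is therefore $\bar W_{i,k}$, the quotient of $\C[e_0,e_{-1},\dots]$ by the non-admissible monomials.

As in Section 1, we regard functionals as polynomials in variables $t_a$ dual to $e_{-a}$. The functional
dual to an admissible $e^x$ is a multiple of $t^x$ plus terms with smaller $\om$. We call the component of
largest $\om$ of a polynomial its \emph{top part}. By (\ref{relW}), the vector $v_{i,k}\T v_{i',k'}$
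generates a quotient of $W_{i+i',k+k'}$. For polynomials this means that
\begin{equation}\label{prod}
W_{i,k}^*\cdot W_{i',k'}^*\subset W_{i+i',k+k'}^*.
\end{equation}

Fix $\bi=(i_1,\dots,i_n)$ and $\bk$. For a finitely supported sequence $m=(m_0,m_1,\dots)$, let $\bar U_m$
be the span of the monomials $\prod(t^b_a)^{x^b_a}$ such that each $x^b$ is $(i_b,k_b)$-admissible and
$\sum_bx^b=m$. This is the dual of the component of multidegree $m$ in $\bigotimes\bar W_{i_b,k_b}$. Choose
$A$ with $m_a=0$ for $a>A$, and let $\pi_m$ be the program with
$$s_0=|\bi|-m_0,\qquad s_a=|\bk|-m_{a-1}-m_a\quad(1\le a\le A).$$
If some $s_a$ is negative, then $\bar U_m=0$. Otherwise the substitution
$$s^b_0=i_b-x^b_0,\qquad s^b_a=k_b-x^b_{a-1}-x^b_a$$
identifies the tuples $(x^b)$ with $Z(\bi,\pi_m)$. The power sums of the $x^b_a$ and of the $s^b_a$ generate
the same $R$-algebra, so
$$M(\bar U_m)=M(\bi,\pi_m).$$
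Set $t_a=(\eta_a\eta_{a+1})^{-1}$ for $a<A$ and $t_A=\eta_A^{-1}$, in each color. Then multiplication by
$\prod_b(\eta^b_0)^{i_b}(\eta_1^b\cdots\eta^b_A)^{k_b}$ maps $\bar U_m$ onto $U(\bi,\pi_m)$. This identification
preserves orders, since it is given by a unit and by the same automorphism of a torus in every color. It is
also compatible with products. We put
\begin{equation}\label{Pm}
P_m(u)=\sum_\la u^{|\la|},
\end{equation}
where $\la$ runs over the increasing labelings of $\pi_m$ that are good for $\bi$. If some $s_a<0$ we put
$P_m=0$.

The next two lemmas show that the passage from $W$ to $\bar W$ does not increase orders.

\begin{lem}\label{one}
Let $n=2$ and $k_1=k_2=1$. Every nonzero $\bar g\in\bar U_m$ of order $l$ is the top part of a homogeneous
element of $W_{i_1,1}^*\T W_{i_2,1}^*$ of order at least $l$.
\end{lem}
\begin{proof}
Put $\al_a=e^{(1)}_{-a}+e^{(2)}_{-a}$ and $\be_a=e^{(1)}_{-a}-e^{(2)}_{-a}$. A functional has order at least $l$
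if and only if it kills all monomials in $\al,\be$ of degree less than $l$ in $\be$. On
$W_{i_1,1}\T W_{i_2,1}$ we have
$$\al(z)\be(z)=0,\qquad\be(z)^2=-\al(z)^2,\qquad\al(z)^3=0.$$
If $i_1+i_2=1$, then also $\be_0=\pm\al_0$ and $\al_0^2=0$. If $i_1+i_2=0$, then $\al_0=\be_0=0$.

We use these relations to rewrite monomials without decreasing $\om$ and without increasing the degree in
$\be$. Modulo terms in which one of the two changes strictly, they give
$$\be_a^2=\be_a\be_{a+1}=\al_a\be_a=0,\quad\al_a\be_{a+1}=-\be_a\al_{a+1},\quad
\al_a^3=\al_a^2\al_{a+1}=\al_a\al_{a+1}^2=0.$$
So a monomial of multidegree $m$ is zero modulo such terms unless $m_0\le i_1+i_2$ and $m_a+m_{a+1}\le2$ for all
$a$. A position with $m_a=2$ must carry $\al_a^2$. Within a maximal run of positions with $m_a=1$, a factor
$\be$ can be moved freely. Thus a run carries at most one $\be$, which we place at its first position. Call a
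run \emph{free}, unless it starts at $0$ and $i_1+i_2=1$. A run that is not free carries no $\be$. Call the
remaining monomials \emph{reduced}. Every monomial is a combination of reduced ones with no smaller $\om$ and no
larger degree in $\be$.

There are $2^r$ reduced monomials of multidegree $m$, where $r$ is the number of free runs. This is also the
number of ways to write $m=x^1+x^2$ with admissible $x^1,x^2$. Hence the reduced monomials form a basis of
$\bar W_{i_1,1}\T\bar W_{i_2,1}$, and a basis of $W_{i_1,1}\T W_{i_2,1}$ adapted to the filtration by $\om$.
Define $g$ to agree with $\bar g$ on the reduced monomials of multidegree $m$ and to vanish on the other reduced
monomials. Then $g$ has top part $\bar g$ and order at least $l$.
\end{proof}

\begin{lem}\label{lift}
Let $n$ and $\bk$ be arbitrary. Let $U$ be the dual of a $(z,q)$-weight space of $\bigotimes W_{i_b,k_b}$. Then
$\delta(U)\ge\sum_m\delta(\bar U_m)$, where $m$ runs over the multidegrees of this weight.
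\end{lem}
\begin{proof}
Fix $b\ne b'$. The space $\bar U_m$ is a direct sum of two-color spaces, each multiplied by an admissible
monomial in the other colors. In each two-color space take the basis $g_\la$ of Lemma \ref{two}. This gives a
basis of $\bar U_m$ adapted to the order.

We lift each basis element to $U$ factor by factor. The factors of $g_\la$ with $\bk=(1,1)$ are lifted by
Lemma \ref{one}. All other factors are admissible monomials, and we lift them to multiples of the dual basis
functionals. By (\ref{prod}) the product of the lifts lies in $U$. Top parts multiply and orders add, so this
product has the given top part and no smaller order. The lifts are independent because their top parts are, and
so they form a basis of $U$. Hence $o_{bb'}(U)\ge\sum_mo_{bb'}(\bar U_m)$.
\end{proof}

\begin{theorem}\label{thW}
Assume (\ref{star}). Then $W_{i_1,k_1}*\dots*W_{i_n,k_n}$ is independent of the parameters, and its character is
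\begin{equation}\label{chW}
\chi(z,u,q)=\sum_mz^{\sum_am_a}\,q^{\sum_aam_a}\,P_m(u).
\end{equation}
If all $k_b=k$ and $\iota$ is the type of $\bi$, then
\begin{equation}\label{chWk}
\chi(z,u,q)=\sum_{\nu^0,\nu^1,\dots}\ \prod_{a\ge0}(zq^a)^{|\nu^a|}\,C_{\bar\nu^{a-1},\nu^a}(u).
\end{equation}
Here $\bar\nu^{-1}=\iota$, and the $\nu^a$ are partitions $n\ge\nu^a_1\ge\dots\ge\nu^a_k\ge0$, almost all zero.
\end{theorem}
\begin{proof}
Fix a weight, and let $U$ be as in Lemma \ref{lift}. For each $m$ of this weight, Theorem \ref{thP} shows that
$M(\bar U_m)$ is free, with generating function of degrees $P_m(u)$ and total degree $\delta(\bar U_m)$. This
module is generated by the images of the monomials of multidegree $m$ in the $e_{-a}\T u^j$. So we can choose a
basis among these images.

Apply all the chosen monomials, for all $m$, to the cyclic vector of $\bigotimes W_{i_b,k_b}$. A monomial of
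multidegree $m$ gives the same combination of admissible basis vectors as in $\bigotimes\bar W_{i_b,k_b}$, plus
vectors with larger $\om$. The resulting square matrix is block triangular with nondegenerate diagonal blocks. So
we have $\dim U$ independent elements of $M(U)$, of total degree
$$\sum_m\delta(\bar U_m)\le\delta(U).$$
By Lemma \ref{det} equality holds, and Corollary \ref{crit} gives the independence and (\ref{chW}). Formula
(\ref{chWk}) follows from Corollary \ref{ferm}.
\end{proof}

\begin{rem}\label{remFF}
For $n=2$ and some nonzero weights, (\ref{chW}) differs from Corollary 3.1 in the July 2006 arXiv version of
\cite{FF}. Take $k_1=k_2=2$ and $i_1=i_2=1$. The part of $W_{1,2}\T W_{1,2}$ of $q$-degree zero has dimension $4$,
and (\ref{chWk}) gives $1+z+uz+z^2$ for it. The formula of \cite{FF} gives $(1+z+z^2)(1+uz)$. The reason is that
the relations listed there do not imply $e_0\cdot(e_0\T u)=0$, which holds in this fusion product.
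\end{rem}

\subsection{The limit construction}
On $L_{i,k}$ the variable $z$ records the eigenvalue of $h_0$, and $\deg_qx_j=-j$. As in \cite{FF}, let
$v^N_{i,k}$, $N\ge0$, be the extremal vector of $h_0$-weight $-i-2Nk$ and $q$-degree $kN^2+iN$. It is killed by
$f_j$ for $j\ge0$, by $h_j$ for $j>0$, and by $e_j$ for $j>2N$. Let $\fe$ be the span of all $e_j$. The space
$W^N_{i,k}=\U(\fe)v^N_{i,k}$ is isomorphic to $W_{i,k}$ under the shift $e_j\mapsto e_{j+2N}$. Put
$v^N=\bigotimes v^N_{i_b,k_b}$, so that $v^0=v$.

We must compare the filtration defined by $\slth[u]$ with the filtrations defined by $\fe[u]$. A related
comparison at level one appears in \cite{KM1}.

\begin{lem}\label{limit}
In $R\T\bigotimes L_{i_b,k_b}$ we have
$$R\cdot\U(\slth[u])\,v=\bigcup_NR\cdot\U(\fe[u])\,v^N.$$
Moreover $v^N\in\U(\fe)v^{N+1}$.
\end{lem}
\begin{proof}
Let $\fb$ be the Borel subalgebra generated by the Cartan subalgebra, $f_0$ and $e_1$. For $w$ in the Weyl group,
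let $v_w$ be the tensor product of the corresponding extremal vectors. It is an extremal vector of the irreducible
module $\U(\slth)v$. So $v_{w'}\in\U(\fb)v_w$ whenever $w'\le w$ in the Bruhat order. Therefore the modules
$M_w=R\cdot\U(\fb[u])v_w$ increase with $w$.

Let $s$ be a simple reflection with $sw<w$. The negative simple root vector of $s$ kills every tensor factor of
$v_w$. By the PBW theorem, $M_w$ is stable under the current algebra of the minimal parabolic subalgebra of $s$.
For each of the two simple reflections such $w$ are cofinal. So $\bigcup M_w$ is stable under $\slth[u]$, and it
equals the left hand side.

The elements $w$ with $v_w=v^N$ are cofinal too. The Cartan currents multiply $v^N$ by elements of $R$, while
$f_j\T u^l$ ($j\ge0$) and $h_j\T u^l$ ($j>0$) kill it. Hence $M_w\subset R\cdot\U(\fe[u])v^N$ for these $w$. The
same argument without $u$ gives the last claim.
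\end{proof}

\begin{theorem}\label{thL}
Assume (\ref{star}). Then $L_{i_1,k_1}*\dots*L_{i_n,k_n}$ is independent of the parameters, and its character is
\begin{equation}\label{chL}
\lim_{N\to\infty}z^{-|\bi|-2N|\bk|}\,q^{N^2|\bk|+N|\bi|}\,\chi(z^2q^{-2N},u,q),
\end{equation}
with $\chi$ given by (\ref{chW}).

Suppose all $k_b=k$, and let $\iota$ be the type of $\bi$. Put $\rho^a=\iota$ for even $a<0$, $\rho^a=\bar\iota$ for
odd $a<0$, and $\rho^a=0$ for $a\ge0$. Then
\begin{equation}\label{final}
\ch_{z,u,q}L_{i_1,k}*\dots*L_{i_n,k}=z^{-|\bi|}\sum_{(\nu^a)}\ \prod_{a\in\Z}
(z^2q^a)^{|\nu^a|-|\rho^a|}\,C_{\bar\nu^{a-1},\nu^a}(u).
\end{equation}
The sum is over sequences of partitions $n\ge\nu^a_1\ge\dots\ge\nu^a_k\ge0$, $a\in\Z$, with $\nu^a=\rho^a$ for almost
all $a$, and $C_{\kappa,\nu}$ is given by (\ref{C}).
\end{theorem}
\begin{proof}
For distinct $c_b$ let $G^N_l=\U(\fe[u])_{\le l}\,v^N$. This is the fusion filtration of
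$\bigotimes W^N_{i_b,k_b}$, and $G^N_l\subset G^{N+1}_l\subset F_l$.

Let $X\in\U(\slth[u])$ be homogeneous of $u$-degree $l$. By Lemma \ref{limit}, for some $N$ we have an identity
$$Xv=X'v^N+\sum_j\phi_j(c)X_jv^N.$$
Here $X',X_j\in\U(\fe[u])$ do not depend on $c$, $\phi_j\in R$, $\deg X'=l$ and $\deg X_j<l$. It follows that
$F_l=\bigcup_NG^N_l$. For $N'\ge N$ write $v^N=Y_{N'}v^{N'}$ with $Y_{N'}\in\U(\fe)$. Then $X$ kills the cyclic vector
of the fusion product if and only if
$$X'Y_{N'}v^{N'}\in G^{N'}_{l-1}\quad\text{for some }N'.$$
By Theorem \ref{thW} this condition does not depend on the parameters.

The weight spaces of $\bigotimes L_{i_b,k_b}$ are finite-dimensional. So in each weight $F_l=G^N_l$ for all $l$ once $N$
is large, and this gives (\ref{chL}).

For equal levels, insert (\ref{chWk}) into (\ref{chL}) and replace $a$ by $a+2N$. We have
$$z^{-2N|\bk|}\,q^{N^2|\bk|+N|\bi|}=\prod_{-2N\le a<0}(z^2q^a)^{-|\rho^a|},$$
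and $C_{\kappa,\kappa}=1$. So the $N$-th term of (\ref{chL}) is the part of the sum (\ref{final}) in which
$\nu^a=\rho^a$ for all $a<-2N$. Letting $N\to\infty$ gives (\ref{final}).
\end{proof}

\begin{rem}\label{remred}
Irreducibility cannot be dropped, even for $n=3$. Take $V_1=V_2=\C\oplus L_{0,1}$ and $V_3=\C\oplus L_{0,2}$, each with
the sum of its highest weight vectors as cyclic vector. The subspace of the tensor product of $q$-degree $0$ and level $2$
is two-dimensional. The filtration on it is generated by the operators $K\T u^j$, and $K\T u$ has the eigenvalues
$c_1+c_2$ and $2c_3$ there. So this subspace lies in $F_1$ if and only if $c_1+c_2\ne2c_3$.
\end{rem}

\end{document}
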